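\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{qn}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}[1]{\overline{#1}}
\DeclareMathOperator{\rex}{rex}

\title{The regular Tur\'an density of $3$-chromatic graphs\\ is uncomputable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Gerbner, Patk\'os, Tuza and Vizer asked for the lower limit of the largest density of an $H$-free regular graph, for each non-bipartite graph $H$. The case left open is $\chi(H)=3$. We show that in this case no algorithm can compute the answer, or even approximate it, and that every rational number in $[1/7,1/6)$ occurs. We also find all values larger than $1/4$, and show that a formula proposed by Cambie, de Joannis de Verclos and Kang holds for odd girth at most $5$ and fails for every larger odd girth.
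\end{abstract}

\section{Introduction}

This paper concerns the largest possible degree of a regular graph that avoids a given subgraph. A graph is \emph{$H$-free} if it has no subgraph isomorphic to $H$. The \emph{regular Tur\'an number} $\rex(n,H)$ is the maximum number of edges in an $H$-free regular graph on $n$ vertices, and the \emph{regular Tur\'an density} of $H$ is
\[
\rho(H)=\liminf_{n\to\infty}\frac{2\rex(n,H)}{n^2}.
\]

Without the regularity requirement, the corresponding limit is $1-1/(\chi(H)-1)$, by the theorem of Erd\H{o}s, Stone and Simonovits \cite{ESi,ESt}. Regularity brings in a parity obstruction, since a regular bipartite graph of positive degree has even order. For instance, the theorem of Andr\'asfai, Erd\H{o}s and S\'os \cite{AES} implies that a regular triangle-free graph of odd order $n$ has degree at most $2n/5$. Gerbner, Patk\'os, Tuza and Vizer \cite[Problem 4.2]{GPTV} asked for the value of $\rho(H)$ for every non-bipartite $H$. Caro and Tuza \cite{CT} and, independently, Cambie, de Joannis de Verclos and Kang \cite{CJK} showed that the classical formula survives when $\chi(H)\ge4$. When $\chi(H)=3$ it still holds along even $n$, so only odd $n$ matter. Caro and Tuza singled out this case \cite[Problem 1]{CT}, and proved that
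\begin{equation}\label{eq:CT}
\rho(H)\ge\frac{2}{g+2},
\end{equation}
where $g$ is the \emph{odd girth} of $H$, that is, the length of its shortest odd cycle.

Call a $3$-chromatic graph $H$ on $h$ vertices \emph{slender} if $H-v$ is bipartite for some vertex $v$, and $H$ is a subgraph of the graph $K^=_{2h,h}$ obtained from $K_{2h,h}$ by adding a perfect matching to the larger side. Every $3$-chromatic graph with a \emph{critical edge} (an edge whose removal leaves a bipartite graph) is slender. Cambie, de Joannis de Verclos and Kang \cite{CJK} proved that $\rho(H)\le2/5$ if $H$ is slender, and that $\rho(H)=1/2$ for all other $3$-chromatic $H$. They also showed that \eqref{eq:CT} is tight for odd cycles, and asked whether it is tight for every slender graph. More recently, Ning, Wang and Xue \cite{NWX} found, for every $3$-chromatic $H$, the minimum degree threshold above which $H$-free graphs are bipartite. This threshold takes only eight values, and they used it to determine $\rho(H)$ for a further family of graphs.

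These results might lead one to expect a short list of cases describing $\rho$. Our first main result shows that there is no effective description at all.

\begin{thm}\label{thm:main}
The following hold, even if the input is restricted to $3$-chromatic graphs $H$ with a critical edge.
\begin{enumerate}[(a)]
\item No algorithm decides, given $H$, whether $\rho(H)=2/13$.
\item No algorithm, given $H$ and a rational $\eps>0$, outputs a rational number within $\eps$ of $\rho(H)$.
\end{enumerate}
\end{thm}

Part (a) rests on Berger's theorem on tilings \cite{Ber}. Part (b) rests on the undecidability theorem behind the disproof of the Aldous--Lyons conjecture by Bowen, Chapman, Lubotzky and Vidick \cite{BCLV,BCV}. Undecidability is known elsewhere in extremal combinatorics, for example for inequalities between homomorphism densities \cite{HN}, for local statistics of sparse graphs \cite{Cs} and for hypergraph Tur\'an densities \cite{LL}. Here it arises for dense graphs with a single forbidden subgraph. The same method shows that $\rho$ takes many values.

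\begin{thm}\label{thm:values}
Every rational number in $[1/7,1/6)$, and every number $s/(4s+1)$ with $s$ a positive integer, equals $\rho(H)$ for some $3$-chromatic graph $H$ with a critical edge.
\end{thm}

Our last result answers the question of Cambie, de Joannis de Verclos and Kang for each odd girth. The case $g=3$ is theirs, and for graphs with a critical edge the upper bounds follow from \cite{NWX}.

\begin{thm}\label{thm:top}
Let $H$ be a slender graph of odd girth $g$. If $g\le5$ then $\rho(H)=2/(g+2)$. If $g\ge7$ then $\rho(H)\le1/4$, with equality when $H$ consists of two $g$-cycles sharing one vertex.
\end{thm}

\begin{cor}
The only regular Tur\'an densities of $3$-chromatic graphs that exceed $1/4$ are $1/2$, $2/5$ and $2/7$, and $1/4$ is an accumulation point of such densities.
\end{cor}

\subsection{Organisation and Notation}

In Section~\ref{sec:overview} we state our main tool, which expresses certain regular Tur\'an densities in terms of an extremal problem for graphs of bounded degree, and reduce it to two lemmas. These are proved in Sections~\ref{sec:constr} to~\ref{sec:twisted}. Theorems~\ref{thm:main} and~\ref{thm:values} are deduced in Section~\ref{sec:main}, and Theorem~\ref{thm:top} is proved in Section~\ref{sec:top}.

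We write $N(v)$ for the neighbourhood of $v$. For disjoint sets $X$ and $Y$, the bipartite graph formed by the edges between them is $G[X,Y]$, and $e(X,Y)$ is its number of edges; $e(X)$ or $e(X,X)$ is the number of edges inside $X$. The length of a path is its number of edges. Copies of a graph need not be induced. We shall often partition a vertex set into \emph{classes} $A_1,B_1,\dots,A_k,B_k$. We then call $A_i\cup B_i$ a \emph{block}, say that $A_i$ and $B_i$ are \emph{opposite}, and write $\op X$ for the class opposite to $X$.

\section{Overview}\label{sec:overview}

A finite family $\cF$ of connected bipartite graphs is \emph{admissible} if each member has at least two edges and some member is a star. Let $a(\cF)$ be the supremum of the average degrees of $\cF$-free bipartite graphs. If $K_{1,\Delta+1}\in\cF$, then $1\le a(\cF)\le\Delta$.

\begin{defn}\label{def:H}
Let $\cF$ be admissible, let $K_{1,\Delta+1}$ be its smallest star, and put $t=2\Delta+1$. A \emph{rope} from $x$ to $y$ consists of vertices $x=w_0,w_1,\dots,w_{11}=y$ and, for each $1\le j\le11$, a set of $t$ further vertices joined to both $w_{j-1}$ and $w_j$.

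List the members of $\cF$, with repetitions if needed, as $F_1,\dots,F_N$, where $N\ge6$ is even. Call the two sides of each $F_i$ \emph{left} and \emph{right}. For $\ell\in\{3,7\}$, the graph $H(\cF,\ell)$ is built from disjoint copies of $F_1,\dots,F_N$ and new vertices $u_0,\dots,u_N$ by adding
\begin{itemize}
\item a rope from $u_{i-1}$ to each left vertex of $F_i$, for every $i$;
\item a rope from each right vertex of $F_i$ to $u_i$, for every $i$;
\item a path of length $\ell$ from $u_N$ to $u_0$.
\end{itemize}
The inner vertices of all these ropes and of the path are new and distinct.
\end{defn}

The graph $H(\cF,\ell)$ contains the odd cycle $C_{45N+\ell}$ and is homomorphic to it. So it is $3$-chromatic, and each edge of the added path is critical. We consider two cases.
\begin{enumerate}[(I)]
\item $H=H(\cF,7)$ for an admissible family $\cF$, and $\kappa=6+2/a(\cF)$.
\item $H=H(\cF,3)$ where $\cF=\{K_{1,s+1}\}$ for some $s\ge1$, and $\kappa=4+1/s$.
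\end{enumerate}

\begin{thm}\label{thm:transfer}
In both cases $\rho(H)=1/\kappa$.
\end{thm}

Theorem~\ref{thm:transfer} is immediate from the next two lemmas.

\begin{lem}\label{lem:lower}
In both cases, for every $\eta>0$ and all sufficiently large odd $n$, there is an $H$-free $d$-regular graph on $n$ vertices with $n\le(\kappa+\eta)d$.
\end{lem}

\begin{lem}\label{lem:upper}
In both cases, for every $\eta>0$ and all sufficiently large odd $n$, every $d$-regular graph on $n$ vertices with $n\le(\kappa-\eta)d$ contains $H$.
\end{lem}

The parity of $n$ enters the upper bound only through the following observation.

\begin{obs}\label{obs:parity}
If the vertex set of a $d$-regular graph of odd order is partitioned into two sets, then one of them spans at least $d/2$ edges.
\end{obs}

\begin{proof}
If the sets are $A$ and $B$, with $|A|>|B|$, then $2e(A)-2e(B)=d(|A|-|B|)\ge d$.
\end{proof}

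Here is the idea in Case (I). We show that an $H$-free regular graph of large degree consists of three almost complete bipartite blocks, arranged in a ring. Observation~\ref{obs:parity} forces about $d/2$ edges between any two blocks. For one pair of blocks these edges form an $\cF$-free graph $\Gamma$, so they cover at least about $d/a(\cF)$ vertices. Unless there is a short path that would complete a copy of $H$, each of these vertices increases the order of the whole graph by two. Thus the optimum of a sparse extremal problem appears in the leading term of a dense one.

\section{Rings of bipartite blocks}\label{sec:constr}

Rings of complete bipartite graphs were used by H\"aggkvist \cite{Hag}, and variants appear in \cite{NWX}. To make such a ring regular, we use two kinds of bipartite block. Let $d$ be even.

An \emph{odd block} is obtained from a $d$-regular bipartite graph with classes $A$ and $B$ by deleting a vertex of $B$. It can have any odd order at least $2d-1$. Exactly $d$ of its vertices have degree $d-1$; these lie in $A$, and we call them \emph{free}. All other vertices have degree $d$.

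Now let $c_1,\dots,c_m$ be positive integers with sum $d/2$. Take a $(d-m+1)$-regular bipartite graph with classes $A'$ and $B'$ of size $d$, and delete a matching of size $d/2$. Split the $d/2$ vertices of $A'$ that this matching misses into sets of sizes $c_1,\dots,c_m$, and for each $j$ add a vertex $x_j$ joined to all of $A'$ except the $j$th set. Add vertices $y_1,\dots,y_m$ joined to $B'$ in the same way. The result is a \emph{padded block}, with classes $A=A'\cup\{y_1,\dots,y_m\}$ and $B=B'\cup\{x_1,\dots,x_m\}$. It has $2d+2m$ vertices. The vertices $x_j$ and $y_j$ have degree $d-c_j$, and all others have degree $d$. Inside the block, every path from some $x_i$ to some $y_j$ has length at least $3$.

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
In Case (I), fix an $\cF$-free bipartite graph $\Gamma_0$ with no isolated vertices, whose average degree $a_0$ satisfies $6+2/a_0<\kappa+\eta$. Let $d$ be the largest multiple of $2e(\Gamma_0)$ with $(6+2/a_0)d\le n$. Let $\Gamma$ be a disjoint union of copies of $\Gamma_0$ with $d/2$ edges in total, and let $X_1,X_2$ be its sides. Then $\Gamma$ is $\cF$-free and has $d/a_0$ vertices.

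For $i=1,2$, take a padded block $A_i\cup B_i$ whose vertices $x_j$ are the vertices of $X_i$, with $c_j$ the degree of $x_j$ in $\Gamma$. These two blocks have $4d+2d/a_0$ vertices together, which is an even number. Take an odd block $A_3\cup B_3$ on the remaining vertices. Add the edges of $\Gamma$, and join each vertex $y_j$ of the two padded blocks to $c_j$ free vertices, using every free vertex once.

In Case (II), let $d$ be the largest multiple of $2s$ with $\kappa d\le n$. Take a padded block $A_1\cup B_1$ with $m=d/(2s)$ and all $c_j=s$, and an odd block $A_2\cup B_2$ on the remaining vertices. Join each $x_j$ and each $y_j$ to $s$ free vertices, using every free vertex once.

In both cases we obtain a $d$-regular graph $G$ of order $n$, and $n\le(\kappa+\eta)d$ if $n$ is large. The classes are independent sets, and each vertex has at most $\Delta$ neighbours outside the class opposite to its own. Moreover, the graph between two non-opposite classes is $\cF$-free. In Case (II) this is clear. In Case (I) such a graph is empty, or is $\Gamma$, or is a forest of stars each of which is isomorphic to a subgraph of $\Gamma$.

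\begin{claim}\label{cl:nopath}
No path of length $\ell$ in $G$ joins two vertices of the same class.
\end{claim}

\begin{proof}
Such a path gives a closed walk of odd length in the graph obtained by contracting the classes. In Case (I) this graph is the $5$-cycle $A_1B_1B_2A_2A_3$ with a pendant edge, so the walk uses every edge of the $5$-cycle. Hence the path contains an edge between every two blocks. It therefore crosses at least two different blocks, each time entering from one of the other blocks and leaving to the remaining one. Such a crossing uses at least three edges inside a padded block, and at least two inside the odd block. So the path has at least $3+3+2>7$ edges.

In Case (II) the contracted graph is the triangle $A_1B_1A_2$ with a pendant edge. The path contains an $A_1$--$A_2$ edge and a $B_1$--$A_2$ edge. Any two such edges are disjoint and are not joined by an edge, so the path has at least four edges.
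\end{proof}

Suppose that $G$ contains $H$. Two vertices in different classes have at most $2\Delta<t$ common neighbours, so the two ends of any rope lie in the same class. Hence the left side of $F_i$ lies in the class of $u_{i-1}$, and the right side lies in the class of $u_i$. These two classes must be opposite. As $N$ is even, $u_0$ and $u_N$ lie in the same class, contrary to Claim~\ref{cl:nopath}.
\end{proof}

\section{The reduced graph}\label{sec:reduced}

The setting of this section is used in both upper bound proofs. Fix a graph $H$ on $h$ vertices and a small $\eta>0$. Choose positive constants $\xi,\beta,\eps$ in this order, each sufficiently small in terms of $h$, $\eta$ and the earlier constants. Let $n$ be odd and sufficiently large, and let $G$ be a $d$-regular graph on $n$ vertices with $n\le(8-\eta)d$. Then
\begin{equation}\label{eq:eighth}
d-2\beta n>n/8.
\end{equation}

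Apply the degree form of Szemer\'edi's regularity lemma \cite{KS}. It gives a set of at most $\eps n$ exceptional vertices, a partition of the other vertices into a bounded number of \emph{clusters} of a common size $m$, and a spanning subgraph $G'$ with minimum degree at least $d-(\beta+\eps)n$. The clusters are independent in $G'$, and every pair of clusters is $\eps$-regular in $G'$ with density $0$ or greater than $\beta$. The \emph{reduced graph} $R$ has the clusters as vertices and the pairs of positive density as edges. Each vertex of a cluster $V$ has at least $d-2\beta n$ neighbours in the clusters adjacent to $V$. We use the following standard consequence of the counting lemma.

\begin{lem}\label{lem:embed}
Let $J$ be a graph on at most $h$ vertices and let $\varphi\colon J\to R$ be a homomorphism. For each $x\in V(J)$, let $W_x$ be a set of at least $\beta m/2$ vertices of the cluster $\varphi(x)$. Then $G$ contains a copy of $J$ in which each $x$ is mapped into $W_x$.
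\end{lem}

The first part of the next observation is the counting argument of \cite{AES}.

\begin{obs}\label{obs:count}
\begin{enumerate}[(a)]
\item If $R$ is not bipartite, then its odd girth $q$ satisfies $q=3$ or $q\le2n/(d-2\beta n)<16$.
\item If $X$ and $Y$ are disjoint sets and every vertex of $X$ has at least $d-2\beta n$ neighbours in $Y$, then $|X|\le|Y|+16\beta n$.
\end{enumerate}
\end{obs}

\begin{proof}
If $q\ge5$, then every cluster has at most two neighbours on a shortest odd cycle, so $q(d-2\beta n)\le2n$. Part (b) follows from $(d-2\beta n)|X|\le d|Y|$ and $n\le8d$.
\end{proof}

Now suppose that $R$ is bipartite. Each component of $R$ has two \emph{sides}, which we regard as sets of vertices of $G$. We write $\op S$ for the side opposite to $S$. Every side has at least $d-2\beta n$ vertices, so $R$ has at most three components by \eqref{eq:eighth}.

Say that a vertex $v$ of $G$ has \emph{label} $S$ if it has at least $\beta m$ neighbours in some cluster contained in $\op S$. All but at most $(\beta+\eps)n\le2\beta n$ neighbours of $v$ lie in sides $\op S$ such that $S$ is a label of $v$. In particular every vertex, exceptional or not, has at least one label. Every vertex of a side $S$ has label $S$.

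\section{Short paths of the wrong parity}\label{sec:twisted}

Here we prove Lemma~\ref{lem:upper}. Let $H=H(\cF,\ell)$ and $\kappa$ be as in Case (I) or (II), and suppose for a contradiction that $G$ is $H$-free and $n\le(\kappa-\eta)d$. Since $\kappa\le8$, we are in the setting of Section~\ref{sec:reduced}. The graph $H$ is homomorphic to every odd cycle of length less than $16$, so $R$ is bipartite by Observation~\ref{obs:count} and Lemma~\ref{lem:embed}.

\subsection{Finding the blocks}

\begin{claim}\label{cl:assemble}
The following configuration does not exist in $G$: a path $P$ of length $\ell$ from $z_N$ to $z_0$, distinct vertices $z_1,\dots,z_{N-1}$ outside $P$, and labels $S_i$ of $z_{i-1}$ and $S_i'$ of $z_i$ for $1\le i\le N$, such that one of the following holds for each $i$, and (ii) is used at most once.
\begin{enumerate}[(i)]
\item $S_i'=\op{S_i}$.
\item There is a copy of $F_i$, disjoint from $P$ and from $z_1,\dots,z_{N-1}$, whose left vertices have label $S_i$ and whose right vertices have label $S_i'$.
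\end{enumerate}
\end{claim}

\begin{proof}
We first show that two distinct vertices $x,y$ with a common label $S$ are joined by a rope whose inner vertices avoid any given set of $h$ vertices. Let $V,V'\subseteq\op S$ be clusters containing at least $\beta m$ neighbours of $x$ and of $y$, respectively. By \eqref{eq:eighth}, $R$ does not have eight clusters with pairwise disjoint neighbourhoods, so its components have diameter at most $20$. Hence there is a walk of length exactly $20$ from $V$ to $V'$. Embed the $21$ inner layers of the rope along this walk using Lemma~\ref{lem:embed}, with the first layer in $N(x)$ and the last in $N(y)$.

Now suppose that the configuration exists. For each $i$ satisfying (i), Lemma~\ref{lem:embed} gives a copy of $F_i$ on unused vertices, with left side in $S_i$ and right side in $\op{S_i}$. Adding the ropes one at a time yields a copy of $H$ with $u_i=z_i$, a contradiction.
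\end{proof}

Given a partition into classes, call a path \emph{twisted} if it has odd length and its ends lie in the same class, or it has even length and its ends lie in opposite classes. If $X$ and $Y$ are classes in different blocks, call a path from $X\cup\op X$ to $Y\cup\op Y$ \emph{$(X,Y)$-closing} if its length has the same parity as the number of its ends in $\op X\cup\op Y$.

\begin{prop}\label{prop:structure}
There are a partition of $V(G)$ into classes $A_1,B_1,\dots,A_k,B_k$, with $k\le3$, and a set $Z$ of at most two vertices, with the following properties.
\begin{enumerate}[(a)]
\item Every vertex has at least $d-2\beta n$ neighbours in the class opposite to its own. Each class has at least $d-2\beta n$ vertices, and opposite classes differ in size by at most $16\beta n$.
\item $G-Z$ contains no twisted path of length at most $\ell$.
\item Suppose that $n<(2k+2)(d-2\beta n)$. Then $Z=\emptyset$, and if $X,Y$ are classes in different blocks, then no copy of a member of $\cF$ in $G[X,Y]$ is disjoint from an $(X,Y)$-closing path of length less than $\ell$.
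\end{enumerate}
\end{prop}

\begin{proof}
Let $I$ be the bipartite multigraph between $V(G)$ and the set of components of $R$ which has, for each vertex $v$ and each label $S$ of $v$, an edge $(v,S)$ from $v$ to the component with side $S$. Fix a maximal forest $I'$ in $I$, and let $Z$ be the set of vertices of $G$ with degree at least two in $I'$. As $R$ has at most three components, $|Z|\le2$. Since $I'$ is a forest, we may colour the sides and the vertices of $G$ red and blue so that opposite sides get different colours, and $v$ has the colour of $S$ whenever $(v,S)\in I'$.

We claim that the following holds.
\begin{quote}
$(*)$ Let $P$ be a path in $G$ of length between $1$ and $\ell$, whose ends $x$ and $y$ have labels $S$ and $S'$. Suppose that the components with sides $S$ and $S'$ are joined by a path $Q$ in $I'$ which contains no vertex of $P$. Then $P$ has even length if and only if $S$ and $S'$ have the same colour.
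\end{quote}
Suppose not. We may extend $P$ at $y$ by a new vertex of $\op{S'}\setminus Z$, which has label $\op{S'}$, and this gives another counterexample if $P$ was shorter than $\ell$. So assume that $P$ has length $\ell$. Then $S$ and $S'$ have the same colour. Consider the sequence consisting of $x$, the (at most two) vertices of $G$ on $Q$, and $y$. Consecutive terms have labels in a common component of $R$, and the two labels used at an inner term have the same colour. So at each of the at most three steps the two labels are equal or opposite, and they are opposite at an even number of steps. At each step with equal labels, insert an unused vertex from the opposite side. We now have an even number of steps, at most six, all with opposite labels. Inserting further unused vertices two at a time, we reach exactly $N$ such steps. This contradicts Claim~\ref{cl:assemble}, and proves $(*)$.

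Next we show that every label $S'$ of a vertex $v$ has the colour of $v$. Let $(v,S)$ be the last edge on the path in $I'$ from the component with side $S'$ to $v$. Then $S$ has the colour of $v$, and the rest of this path avoids $v$. If $S\ne S'$, pick neighbours $x\in\op S\setminus Z$ and $y\in\op{S'}\setminus Z$ of $v$. Applying $(*)$ to the path $xvy$ shows that $S$ and $S'$ have the same colour.

In each component of $I$, let the red vertices of $G$ and the blue vertices of $G$ form two opposite classes. If $v$ has label $S$, then $S$ is contained in the class of $v$, and $\op S$ in the opposite class. Together with Observation~\ref{obs:count}(b), this gives (a). Property (b) follows from $(*)$.

Under the hypothesis of (c), $R$ has at most $k$ components, so each block contains exactly one. Hence $Z=\emptyset$, and all vertices of a class have the same label. Suppose that $G[X,Y]$ contains a copy of $F_i$ disjoint from an $(X,Y)$-closing path $P$ of length less than $\ell$. By symmetry, the left side of this copy is in $X$. We want $z_{i-1},z_{i-2},\dots,z_0$ to lie alternately in $X$ and $\op X$, starting in $X$, and $z_i,\dots,z_N$ to lie alternately in $Y$ and $\op Y$, starting in $Y$. As $N$ is even, this places exactly one of $z_0,z_N$ in $\op X\cup\op Y$.

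Extending a closing path by an edge between opposite classes gives a closing path. Using only new vertices, extend $P$ at its end in $X\cup\op X$ by at most one edge, so that this end lies in the class required for $z_0$. Then extend the other end until the length is $\ell$. Since $\ell$ is odd, this end lies in the class required for $z_N$. Choosing $z_1,\dots,z_{N-1}$ among the unused vertices of the required classes, we contradict Claim~\ref{cl:assemble}.
\end{proof}

Call a pair $\{X,Y\}$ of non-opposite classes, possibly with $X=Y$, \emph{heavy} if $e(X,Y)\ge\xi n$. By (a), each vertex lies in at most $2\beta n$ edges of such a pair. So a heavy pair contains an edge avoiding any given set of $h$ vertices. In particular, by (b), no pair $\{X,X\}$ is heavy. Observation~\ref{obs:parity} now shows that $k\ge2$.

\subsection{Case (I): three blocks}

Call a block \emph{small} if it has at most $n/2$ vertices. The classes of a small block have size at most $n/4+8\beta n$. So two vertices in the same class of a small block have at least
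\[
2(d-2\beta n)-(n/4+8\beta n)\ge\eta d/4-12\beta n>2h
\]
common neighbours in the opposite class. It follows that two distinct vertices of a small block are joined inside it by a path of length $2$ if they lie in the same class, and of length $3$ otherwise. The inner vertices of this path can be chosen to avoid any given set of $h$ vertices.

\begin{claim}\label{cl:consistent}
If $X$ and $Y$ are in different blocks, then $\{X,Y\}$ and $\{X,\op Y\}$ are not both heavy.
\end{claim}

\begin{proof}
Otherwise, take disjoint edges in $G-Z$, one from each pair. One of the two blocks is small. Joining the ends of the two edges in that block gives a twisted path of length $4$ or $5$ in $G-Z$.
\end{proof}

If $k=2$, then by Claim~\ref{cl:consistent} we can name the classes so that neither $\{A_1,A_2\}$ nor $\{B_1,B_2\}$ is heavy. Then $A_1\cup A_2$ and $B_1\cup B_2$ each span fewer than $3\xi n<d/2$ edges, contrary to Observation~\ref{obs:parity}. So $k=3$. By \eqref{eq:eighth}, all three blocks are small and Proposition~\ref{prop:structure}(c) applies.

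Name the classes so that, for $i=1,2$, the only pairs between blocks $i$ and $3$ that can be heavy are $\{A_i,A_3\}$ and $\{B_i,B_3\}$. Observation~\ref{obs:parity}, applied to $A_1\cup A_2\cup B_3$ and its complement, shows that
\begin{equation}\label{eq:flow}
\max\{e(A_i,A_j),\,e(B_i,B_j)\}\ge d/2-5\xi n
\end{equation}
for $\{i,j\}=\{1,2\}$. By Claim~\ref{cl:consistent}, neither $\{A_1,B_2\}$ nor $\{B_1,A_2\}$ is heavy. The three blocks now play symmetric roles, so \eqref{eq:flow} holds for all $i\ne j$. Two of the three maxima are attained by the same letter, so we may assume that $\{A_1,A_3\}$ and $\{A_2,A_3\}$ are heavy. Fix disjoint edges $p_1q_1$ and $p_2q_2$ with $p_i\in A_i$ and $q_i\in A_3$.

Since $q_1$ and $q_2$ lie in the same class, (b) gives the following.
\begin{quote}
$(**)$ There is no path of length $5$ from $p_1$ to $p_2$ inside the first two blocks.
\end{quote}
If $\{A_1,A_2\}$ were heavy, we could take one of its edges avoiding $p_1,p_2$ and join its ends to $p_1$ and $p_2$ by paths of length $2$, contrary to $(**)$. Hence $\Gamma=G[B_1,B_2]$ has at least $d/2-5\xi n$ edges. Let $X_i$ be the set of vertices of $B_i$ that are not isolated in $\Gamma$.

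\begin{claim}\label{cl:final}
The graph $\Gamma$ is $\cF$-free, and $p_i$ has no neighbour in $X_i$ for $i=1,2$.
\end{claim}

\begin{proof}
Let $w\in B_3$ be a common neighbour of $q_1$ and $q_2$. The path $p_1q_1wq_2p_2$ is $(B_1,B_2)$-closing and avoids $B_1\cup B_2$, so $\Gamma$ is $\cF$-free by (c). If $p_1$ is adjacent to $x_1\in X_1$, take an edge $x_1x_2$ of $\Gamma$ and a path of length $3$ from $x_2$ to $p_2$ in the second block. This contradicts $(**)$. The argument for $p_2$ is the same.
\end{proof}

By Claim~\ref{cl:final} and (a), we have $|B_i|\ge d-2\beta n+|X_i|$ for $i=1,2$, and $|X_1|+|X_2|\ge2e(\Gamma)/a(\cF)$. Therefore
\[
n\ge2\bigl(|B_1|+|B_2|+|B_3|\bigr)-48\beta n\ge6d+\frac{4e(\Gamma)}{a(\cF)}-60\beta n\ge\kappa d-21\xi n.
\]
This contradicts $n\le(\kappa-\eta)d$, and proves Lemma~\ref{lem:upper} in Case (I).

\subsection{Case (II): two blocks}

Now $n\le5d$, so $k=2$ and Proposition~\ref{prop:structure}(c) applies. By Observation~\ref{obs:parity}, one of $\{A_1,A_2\}$ and $\{B_1,B_2\}$ has at least $d/2-2\xi n$ edges, and so does one of $\{A_1,B_2\}$ and $\{B_1,A_2\}$. The two pairs found share a class, so after renaming they are $\{A_1,A_2\}$ and $\{B_1,A_2\}$.

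Every $B_1$--$A_2$ edge is an $(A_1,A_2)$-closing path, and such an edge can be chosen to avoid any given copy of $K_{1,s+1}$. By (c), the graph $G[A_1,A_2]$ has maximum degree at most $s$. Fix an edge $pq$ with $p\in B_1$ and $q\in A_2$, and let $X$ be the set of vertices of $A_1$ with a neighbour in $A_2\setminus\{q\}$. Then $|X|\ge(d/2-2\xi n-s)/s$. The vertex $p$ has no neighbour in $X$, as this would give a twisted path of length $3$. So $|A_1|\ge d-2\beta n+|X|$, and
\[
n\ge2\bigl(|A_1|+|A_2|\bigr)-32\beta n\ge4d+2|X|-40\beta n\ge\kappa d-5\xi n.
\]
This contradiction completes the proof of Lemma~\ref{lem:upper}. \qed

\section{The proofs of Theorems~\ref{thm:main} and~\ref{thm:values}}\label{sec:main}

By Theorem~\ref{thm:transfer}, it remains to study the numbers $a(\cF)$.

\begin{proof}[Proof of Theorem~\ref{thm:values}]
Case (II) gives the values $s/(4s+1)$. The map $a\mapsto a/(6a+2)$ sends the rationals in $[2,\infty)$ onto those in $[1/7,1/6)$. So it suffices to find, for each rational $a\ge2$, an admissible family with $a(\cF)=a$.

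Write $a=k+\alpha$, where $k=\lfloor a\rfloor$ and $\alpha$ has denominator $q$. Put $M=(k+1)q$ and $e_i=\lfloor(i+1)\alpha\rfloor-\lfloor i\alpha\rfloor$; this sequence has period $q$. Let $B$ have vertices $x_i,y_i$ for $i\in\mathbb Z_M$, the edges $x_iy_{i+j}$ for $0\le j<k$, and the edge $x_iy_{i+kq}$ whenever $e_i=1$. Both $x_i$ and $y_i$ have degree $k+e_i$, so $B$ has average degree $a$.

Any $j$ consecutive terms $e_i$ have sum less than $j\alpha+1$. Hence the degrees on any arc $J$ of the Hamilton cycle $y_0x_0y_1x_1\dots$ have sum less than $a|J|+2$. A proper subset $U$ of $V(B)$ is a union of maximal arcs, and each of them sends two edges of the cycle out of $U$. Thus $2e(U)\le a|U|$.

Let $\cF$ consist of the connected bipartite graphs on at most $2M+1$ vertices that are not subgraphs of $B$. This family is admissible. A bipartite graph is $\cF$-free exactly when each of its components is a subgraph of $B$, so $a(\cF)=a$.
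\end{proof}

A \emph{local rule} consists of an integer $r$, a finite set $K$ of words in the letters $\sigma_1^{\pm1},\dots,\sigma_r^{\pm1}$, and a family $\cA$ of subsets of $K$. Given permutations $\sigma_1,\dots,\sigma_r$ of a finite non-empty set $\Omega$, call $x\in\Omega$ \emph{good} if $\{w\in K:wx=x\}\in\cA$, and \emph{bad} otherwise. The \emph{defect} $\theta$ of the rule is the infimum, over all $\Omega$ and all such permutations, of the proportion of bad points.

The next lemma uses the standard device of replacing labelled edges by gadgets; compare \cite{BCLV,Cs}.

\begin{lem}\label{lem:encode}
From a local rule with $r\ge2$ one can compute an admissible family $\cF$ and a positive integer $C$ such that $\theta/C\le r+1-a(\cF)\le C\theta$.
\end{lem}

\begin{proof}
Let $D=r+1$. A \emph{small bead} is $K_{D,D}$ with one edge removed. A \emph{large bead} is obtained from $K_{D+1,D+1}$ by removing a perfect matching and then one more edge. In each case, the ends of the single removed edge are the \emph{entry} and the \emph{exit}. Beads are connected, and as $D\ge3$, each of their edges lies on a $4$-cycle.

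For $0\le i\le r$, the \emph{string} $Q_i$ consists of a large bead followed by $i+1$ small beads, each exit being joined to the next entry, together with a \emph{start} joined to the first entry and an \emph{end} joined to the last exit. It is bipartite, with start and end on different sides, and all its other vertices have degree $D$. The beads are recovered by deleting the bridges, so the graph $Q_i$ determines both $i$ and the start.

In an arbitrary graph, call a vertex a \emph{node} if it lies on no $4$-cycle. For nodes $u,v$, write $u\to_iv$ if there is a copy of $Q_i$ with start $u$ and end $v$. Put $\tau_i(u)=v$ if $u\to_iv$ and no other pair in the relation $\to_i$ starts at $u$ or ends at $v$. Call the vertices in the domain of $\tau_0$ \emph{points}. For $1\le i\le r$, the map $\sigma_i=\tau_0^{-1}\tau_i$ restricts to a partial injection on the set of points. Call a vertex $v$ \emph{sound} if the following two conditions hold.
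\begin{itemize}
\item Some point is within distance $|V(Q_r)|$ of $v$.
\item If $v$ is a point, then every $w\in K$ can be evaluated at $v$ letter by letter, and $\{w\in K:wv=v\}\in\cA$.
\end{itemize}
We can compute $L\ge|V(Q_r)|$ such that the soundness of $v$ depends only on the rooted subgraph induced by the ball of radius $L$ around $v$.

Let $\cF$ consist of $K_{1,D+1}$ and all bipartite graphs $F$ of maximum degree at most $D$ that have an unsound vertex $v$, the \emph{root}, such that every vertex is within distance $L$ of $v$ and every vertex within distance $L-1$ has degree $D$. This family is admissible and can be computed. In a bipartite graph of maximum degree at most $D$, a copy of such an $F$ is the whole induced ball of radius $L$ around its root. Indeed, the vertices at distance less than $L$ have no further edges, and no edge joins two vertices at distance exactly $L$. So the root is unsound in the host graph too.

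Take permutations of $\Omega$ with a proportion $\theta'$ of bad points, and let $\sigma_0$ be the identity. Form $\Gamma$ from $\Omega\times\{0,1\}$ by adding, for each $x\in\Omega$ and $0\le i\le r$, a string $Q_i$ from $(x,0)$ to $(\sigma_ix,1)$. This graph is bipartite and $D$-regular, and its nodes are the elements of $\Omega\times\{0,1\}$. In any copy of $Q_i$ between two nodes, the inner vertices lie on $4$-cycles and have no further edges, so they form a component of $\Gamma$ minus its nodes. The copy is thus one of the added strings. Hence $\tau_i(x,0)=(\sigma_ix,1)$, and the unsound vertices are exactly the $(x,0)$ with $x$ bad. Deleting them leaves an $\cF$-free graph of average degree at least $D-2D\theta'$. So $D-a(\cF)\le2D\theta$.

Conversely, let $\Gamma$ be an $\cF$-free bipartite graph with $\nu$ vertices and average degree $D-\gamma$. It has maximum degree at most $D$, so at most $\gamma\nu$ vertices have degree less than $D$. Every unsound vertex is within distance $L-1$ of one of these. Balls of radius $L$ have at most $M=D^{L+1}$ vertices, so at most $M\gamma\nu$ vertices are unsound. If $M\gamma\ge1/2$, then trivially $\theta\le2M^2\gamma$. Otherwise at least $\nu/2$ vertices are sound, and so there are at least $\nu/(2M)$ points. Extend each $\sigma_i$ arbitrarily to a permutation of the set of points. Sound points are then good, and again $\theta\le2M^2\gamma$. The lemma follows with $C=2M^2$.
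\end{proof}

We now state the two undecidability theorems that we need. Berger \cite{Ber} proved that no algorithm decides whether a given finite set of Wang tiles (unit squares with coloured edges) can tile the plane by translates, so that abutting edges have equal colours.

A \emph{subgroup test} is a finite list of local rules on the same letters, with a rational probability distribution on the list. Given permutations of a finite set $\Omega$, let $f(x)$ be the probability that $x$ is good for a random rule from the list. The \emph{sofic value} of the test is the supremum, over all $\Omega$ and all such permutations, of the mean of $f$. By \cite{BCLV,BCV}, no algorithm approximates the sofic value of a given test to within a given additive error.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Take Wang tiles numbered $1,\dots,T$, and let $r=3$. Say that $x$ \emph{carries tile $j$} if its $\sigma_3$-orbit has size $j\le T$. Declare $x$ to be good if $\sigma_1\sigma_2x=\sigma_2\sigma_1x$, and $x$, $\sigma_1x$, $\sigma_2x$ all carry tiles, with the tile of $\sigma_1x$ fitting to the right of the tile of $x$ and the tile of $\sigma_2x$ fitting above it. This is a local rule: it depends only on which of $\sigma_1^{-1}\sigma_2^{-1}\sigma_1\sigma_2$, $\sigma_3^j$ and $\sigma_i^{-1}\sigma_3^j\sigma_i$ (for $i\le2$ and $j\le T$) fix $x$.

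Suppose that the plane can be tiled, and take a tiled $m\times m$ square. Let $\Omega=\mathbb Z_m^2\times\{1,\dots,T!\}$, let $\sigma_1,\sigma_2$ be the two shifts, and let $\sigma_3$ act as a product of $j$-cycles on the fibre above each cell with tile $j$. The proportion of bad points is at most $2/m$, so $\theta=0$.

Conversely, suppose that $\theta=0$. For each $m$ there are permutations with a proportion less than $1/m^2$ of bad points. So for some $x$, all the points $\sigma_1^i\sigma_2^jx$ with $0\le i,j<m$ are good. Induction on $i$ gives $\sigma_2\sigma_1^i\sigma_2^jx=\sigma_1^i\sigma_2^{j+1}x$ in this range, so the tiles of these points tile an $m\times m$ square. By compactness the plane can be tiled.

Let $\cF$ be given by Lemma~\ref{lem:encode}. The plane can be tiled if and only if $a(\cF)=4$. By Theorem~\ref{thm:transfer}, this holds if and only if $\rho(H(\cF,7))=2/13$.

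(b) Suppose that we could approximate $\rho$. By Theorem~\ref{thm:transfer} we could then approximate $a(\cF)$. By Lemma~\ref{lem:encode}, given a local rule with $r\ge2$ and an integer $q\ge1$, we could answer `yes' whenever $\theta=0$ and `no' whenever $\theta\ge1/q$.

Take a subgroup test with sofic value $\lambda$, and a number $c\in\{0,1/q,\dots,1\}$. Add a new letter $\pi$, and declare $x$ to be good if $\frac1q\sum_{j=0}^{q-1}f(\pi^jx)\ge c$. This is a local rule. The mean of the left-hand side equals the mean of $f$, so $\theta\ge1/q$ if $\lambda<c-1/q$.

If $\lambda>c+1/q$, take permutations of a set of size $m$, say, on which $f$ has mean greater than $c+1/q$. List the points of $q$ disjoint copies of this set in decreasing order of $f$, and group them by their position modulo $m$. The sums of $f$ over any two groups differ by at most $1$, so $f$ has mean at least $c$ on each group. Letting $\pi$ permute each group cyclically, we see that $\theta=0$.

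Hence the largest $c$ that receives the answer `yes' (or $0$, if there is none) is within $2/q$ of $\lambda$. This approximates the sofic value, which is impossible.
\end{proof}

\section{Densities above $1/4$}\label{sec:top}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
By \eqref{eq:CT} and the bound $\rho(H)\le2/5$ from \cite{CJK}, we may assume that $g\ge5$. Let $H-v$ be bipartite with sides $U$ and $W$.

We first recall the well-known fact that $H$ is homomorphic to $C_g$. For $x\ne v$, let $\psi(x)$ be one more than the distance in $H-v$ from $x$ to $N(v)\cap U$, possibly infinite. Finite values are odd on $U$ and even on $W$. Since the odd girth is $g$, we have $\psi\ge g-1$ on $N(v)\cap W$. Sending $v$ to $0$, each $x\in U$ to $\min\{\psi(x),g-2\}$ and each $x\in W$ to $\min\{\psi(x),g-1\}$ gives the homomorphism.

Let $G$ be $d$-regular of large odd order $n$, with $d\ge(\max\{2/(g+2),1/4\}+\eta)n$. We show that $G$ contains $H$, using the setting of Section~\ref{sec:reduced}. If $R$ is not bipartite, then its odd girth is at most $g$ by Observation~\ref{obs:count}(a), and Lemma~\ref{lem:embed} applies. So let $R$ be bipartite. Since $d-2\beta n>n/4$, it is connected. Its sides $A$ and $B$ have size at most $n/2+8\beta n$, by Observation~\ref{obs:count}(b). Hence any two clusters in the same side have a common neighbour, and any two clusters in opposite sides are joined by a walk of length $3$.

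Suppose that a vertex $z$ has both labels. Then there is a walk $V_1V_2V_3V_4$ in $R$ such that $z$ has at least $\beta m$ neighbours in each of $V_1$ and $V_4$. Map the sets
\[
U\cap N(v),\qquad W\setminus N(v),\qquad U\setminus N(v),\qquad W\cap N(v)
\]
to $V_1,V_2,V_3,V_4$, respectively. As $H$ is triangle-free, this is a homomorphism from $H-v$ to $R$. By Lemma~\ref{lem:embed} we can embed $H-v$ in $G-z$ with $N(v)$ inside $N(z)$, which gives a copy of $H$.

Otherwise, the two labels partition $V(G)$. By Observation~\ref{obs:parity}, the vertices with one label, say $A$, span at least $d/2$ edges. Each of them has all but at most $2\beta n$ of its neighbours in $B$, so these edges contain a matching of size at least $1/(32\beta)$. Keep $\mu=\lceil2h/\eta\rceil$ of its edges. The ends of each have at least $2(d-2\beta n)-|B|\ge\eta n$ common neighbours in $B$. By counting, at least $\eta n/2$ vertices of $B$ are each joined to both ends of at least $h$ of the $\mu$ edges. As $n$ is large, some $h$ of these vertices are joined to the same $h$ edges. So $G$ contains $K^=_{2h,h}$, and hence $H$. This proves the upper bounds.

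Finally, let $H$ consist of two $g$-cycles sharing a vertex, where $g\ge7$. Deleting the shared vertex leaves a bipartite graph. Each cycle has a $2$-colouring in which the shared vertex is red and the only monochromatic edge is red and avoids that vertex. So $H$ is slender.

For large odd $n$, let $d$ be the largest even integer with $4d\le n$. Take an odd block on $n-2d-2$ vertices, a copy of $K_{d,d}$ with a matching of size $d/2$ removed, and two new vertices $u$ and $w$. Join $u$ to half of the free vertices and $w$ to the other half. Also join $u$ to the ends of the removed matching on one side of $K_{d,d}$, and $w$ to its ends on the other side. The resulting graph is $d$-regular, and it becomes bipartite when either $u$ or $w$ is deleted. Any two of its odd cycles therefore share two vertices, so it is $H$-free. Thus $\rho(H)\ge1/4$.
\end{proof}

\section{Final remarks}

Theorem~\ref{thm:top} and the results of \cite{CJK} determine $\rho(H)$ whenever it exceeds $1/4$, while our undecidable instances all have density less than $1/6$. We have not described the range in between. Our argument needs three blocks so that both sides of $\Gamma$ contribute to the order of the graph. In the two-block construction only one side contributes, and stars are optimal. This suggests that $1/6$ may be the exact boundary.

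\begin{qn}
Is there an algorithm that approximates $\max\{\rho(H),1/6\}$ to any given precision?
\end{qn}

For the graphs in Theorem~\ref{thm:transfer}, Lemmas~\ref{lem:lower} and~\ref{lem:upper} show that $2\rex(n,H)/n^2$ converges along odd $n$. So Theorems~\ref{thm:main} and~\ref{thm:values} remain true if $\rho$ is replaced by the upper limit along odd $n$. We do not know whether the two parameters always agree.

\begin{qn}
Does $\rex(n,H)/n^2$ converge along odd $n$ for every $3$-chromatic graph $H$?
\end{qn}

\end{document}
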